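# Flatness of Hopf algebras over amenable and Goldie coideal subalgebras

Claude

*Autonomous unpublished manuscript*

## Introduction

Throughout, $H$ is a Hopf algebra over an arbitrary field $k$. If $H$ is commutative, then it is faithfully flat over its Hopf subalgebras (Takeuchi [20]) and flat over its right coideal subalgebras (Masuoka and Wigner [8]). Both statements fail in general [12], [18], and one looks for finiteness conditions which restore them.

The basic result for Noetherian Hopf algebras is due to Skryabin [16, Th. 4.5]. It assumes that $H$ is Noetherian and residually finite dimensional, and that the right coideal subalgebra $A$ is right Noetherian. It concludes that $A$ has a right Artinian classical right quotient ring and that $H$ is left $A$-flat, faithfully so when $A$ is a Hopf subalgebra. In [17] the chain condition on $A$ was replaced with a polynomial identity. Huang, Tang, Wang and Zhang [7, Cor. 3.3] showed that Noetherian PI Hopf algebras are residually finite dimensional, and so are covered by [17].

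Less is known without residual finite dimensionality, unless the coalgebra structure is restricted. A weakly finite Hopf algebra is flat over finite dimensional coideal subalgebras [15] and over commutative Hopf subalgebras [18]. Every Hopf algebra is flat over semiprime Noetherian Hopf subalgebras of finite global dimension [18, Th. 0.2].

Our main result removes residual finite dimensionality for two large classes of coideal subalgebras. When that hypothesis is kept, it gives the weakest possible condition on $A$.

**Theorem 4.4.** *Let $A$ be a right coideal subalgebra of a Noetherian Hopf algebra $H$. Suppose that one of the following holds:*

(a) *$A$ is left amenable;*

(b) *$A$ is a semiprime left and right Goldie ring;*

(c) *$H$ is residually finite dimensional and $A$ has finite right uniform dimension.*

*Then $H$ is left $A$-flat. If $A$ is a Hopf subalgebra, then $A$ is Noetherian and $H$ is left and right faithfully $A$-flat.*

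Case (c) contains the flatness assertions of [16, Th. 4.5]. Case (a) leads to results with no hypothesis on $A$ at all:

**Corollary 4.5.** *A Noetherian Hopf algebra of subexponential growth, in particular one of finite Gelfand–Kirillov dimension, is left and right flat over every right coideal subalgebra. It is faithfully flat over every Hopf subalgebra, and all its Hopf subalgebras are Noetherian.*

**Corollary 4.6.** *Every PI Hopf algebra has bijective antipode, is left and right flat over every right coideal subalgebra, and is faithfully flat over every Hopf subalgebra.*

The conditions on $A$ are sharp. Finite uniform dimension is necessary in (c), and amenability is necessary in (a) when $H$ is itself amenable (Theorems 4.1 and 4.2). Example 4.7 exhibits a residually finite dimensional Noetherian Hopf algebra which is not flat over some right coideal subalgebra. This answers in the negative a question from the introduction of [19], and Theorem 4.2 says exactly when flatness holds in the setting of that paper.

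One would like to know that every Noetherian Hopf algebra is flat over all right coideal subalgebras of finite right uniform dimension, and faithfully flat over all Hopf subalgebras. **This is not proved here.** We obtain both assertions when the growth is subexponential, and the first one when $H$ is residually finite dimensional. We make no new claims about the existence of quotient rings.

The proof in cases (a) and (c) does not localize $A$. Its main step is the inequality
$$\dim YF\ge r\dim F,$$
where $F\subset H$ is any finite dimensional subspace and $Y$ is a finite dimensional subcomodule of $H^r$ which the counit maps onto $k^r$. We show that a subspace of least expansion is stable under a suitable coaction, and then apply the counit.

This extremal subspace is the first step of a Harder–Narasimhan filtration. Related extremal subspaces occur in Bartholdi's work on amenability of cocommutative Hopf algebras [2]. Dimension estimates involving finite dimensional coideals were used by Zhao and Zhou [21] to prove GK-homogeneity. The passage from Hopf modules to flatness in section 3 follows the pattern of [8] and [16].

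Section 1 contains the necessary linear algebra. The inequality and its analog for Artinian quotient rings are proved in section 2. Section 3 translates them into bounds for Hopf modules, and section 4 gives the theorems.

### Terminology and Notation

We write $\Delta(h)=\sum h_{(1)}\otimes h_{(2)}$, and denote the counit and the antipode by $\varepsilon$ and $S$. Comodules are right comodules, with coaction $u\mapsto\sum u_{(0)}\otimes u_{(1)}$. The map $\mathrm{id}\otimes\varepsilon:U\otimes H\to U$ is also denoted by $\varepsilon$. See [10] for Hopf algebras and [9] for ring theory. The composition length of a module is denoted by $\ell$.

A *right coideal* is a subspace $I$ with $\Delta(I)\subset I\otimes H$. If $I\neq0$, then $\varepsilon(I)\ne0$, and the identity $\sum x_{(1)}S(x_{(2)})=\varepsilon(x)$ gives $IH=H$.

An algebra $A$ is *left amenable* if, for each finite dimensional subspace $C\subset A$ and each $\eta>0$, there is a finite dimensional subspace $0\ne F\subset A$ with $\dim CF\le(1+\eta)\dim F$ (cf. [1], [5]). We say that $A$ has *subexponential growth* if all its finitely generated subalgebras do. Such an algebra is left and right amenable, since one may take $F=(k+C)^n$ for a suitable $n$. Finitely generated PI algebras have finite Gelfand–Kirillov dimension [3], so PI algebras have subexponential growth.

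We use three known results.

(A) A left or right Noetherian Hopf algebra has bijective antipode, and hence is Noetherian on both sides (Sciandra [13, Th. 6.1, Cor. 6.2]).

(B) The antipode is injective if $H$ is weakly finite, and bijective if $H$ has a right Artinian classical right quotient ring [14, Th. A].

(C) A residually finite dimensional Noetherian Hopf algebra has a right Artinian classical right quotient ring [16, Th. 4.5].

## 1. Pencils of linear maps

A *pencil* from $V$ to $V'$ is a finite dimensional vector space $Y$ with a linear map $Y\to\operatorname{Hom}_k(V,V')$. For a subspace $F\subset V$, let $YF$ be the span of the vectors $yx$ with $y\in Y$, $x\in F$. An $m\times n$ matrix over $Y$ defines a map $V^n\to V'^m$ which sends $F^n$ into $(YF)^m$.

For $R=k$ the next lemma is a weak form of the description of noncommutative rank by shrunk subspaces and blow-ups [6], [4]. We need it for modules, so we give a proof. Concavity of generic ranks is also used in [4].

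**Lemma 1.1.** *Let $R$ be an algebra and $Y$ a pencil of $R$-linear maps between right $R$-modules $V,V'$ of finite length. Suppose that $\lambda>0$ and $\ell(YF)\ge\lambda\,\ell(F)$ for all submodules $F\subset V$. Then for each $\mu<\lambda$ there are positive integers $m,n$ with $n>\mu m$ and an $m\times n$ matrix over $Y$ which is injective on $V^n$.*

*Proof.* We may assume that $V\ne0$. Choose positive integers $a,b$ with $\mu<a/b\le\lambda$, and consider the pencil $Y'$ of all $b\times a$ matrices over $Y$. Let $F\subset V^a$ be a submodule and $F_0\subset V$ the sum of its coordinate projections. Then $Y'F=(YF_0)^b$, so $\ell(Y'F)\ge a\,\ell(F_0)\ge\ell(F)$. Replacing $Y$ with $Y'$, we may assume that $\lambda=1$.

Fix a basis $y_1,\dots,y_p$ of $Y$. Let $Z_{m,n}$ be the $m\times n$ matrix with entries $\sum_i t_{iuv}y_i$, where $t=(t_{iuv})$ is a family of independent central indeterminates. We will find a constant $c$ such that
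$$Z_{m,n}\ \text{ is injective on }\ V[t]^n\ \text{ whenever }\ m-n>c\sqrt m.\tag{1.1}$$
This suffices. Indeed, the restriction of $Z_{m,n}$ to polynomials of degree at most $d$ is a matrix over $Y$ with $n\dim k[t]_{\le d}$ columns and $m\dim k[t]_{\le d+1}$ rows. The ratio of these numbers tends to $n/m$ as $d\to\infty$.

If the kernel of $Z_{m,n}$ is nonzero, it contains a simple $R$-submodule $P$. There are finitely many possibilities for the isomorphism class of $P$. The induced pencil $\operatorname{Hom}_R(P,V)\to\operatorname{Hom}_R(P,V')$ of vector spaces over $D=\operatorname{End}_RP$ again satisfies the hypothesis with $\lambda=1$. So it is enough to prove (1.1) when $R=D$ is a division algebra. Let $D(t)$ be the quotient division ring of $D[t]$.

**Claim 1.** *We have $\dim YF\ge\dim F$ for all $D(t)$-subspaces $F$ of $V\otimes_DD(t)$.*

A monomial order defines a valuation of $D(t)$ with residue division ring $D$. Let $\mathcal O$ be its valuation ring, and let $F^0\subset V$ be the reduction of $F\cap(V\otimes_D\mathcal O)$. Gaussian elimination, with pivots of maximal degree, gives $\dim_DF^0=\dim_{D(t)}F$. The same holds for $YF$, and $YF^0\subset(YF)^0$. The claim follows.

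Let $K$ be the kernel of $Z_{m,n}$ over $D(t)$. Put
$$\kappa(n,m)=\dim K,\qquad \delta(n,m)=\kappa(n,m)-\kappa(n-1,m),$$
with $\kappa(0,m)=0$. Take linearly independent forms $\xi_1,\dots,\xi_j$ on $k^n$, and regard them as maps $V^n\to V$. The restriction of $Z_{m,n}$ to their common kernel is again a generic matrix, now with $n-j$ columns. Therefore
$$\dim\,(\xi_1,\dots,\xi_j)(K)=\kappa(n,m)-\kappa(n-j,m).\tag{1.2}$$
Taking $j=1$ gives $0\le\delta(n,m)\le\dim V$. Taking $j=2$ shows that $\delta(n,m)$ is nondecreasing in $n$.

Put $q=\max(p,2)$. Call $n$ *good for $m$* if $n\ge q$ and $\delta(n-q+1,m)=\delta(n,m)$. For each $m$, at most $q(\dim V+1)$ positive integers are not good.

**Claim 2.** *If $n$ is good for $m$, then $\kappa(n,m+1)\le\kappa(n-1,m)$.*

Let $\xi_1,\dots,\xi_q$ be the first $q$ coordinates. By (1.2), the image of $K$ under $(\xi_1,\dots,\xi_q)$ is the whole product $\xi_1(K)\times\dots\times\xi_q(K)$. Hence $(\xi_i+\xi_j)(K)=\xi_i(K)+\xi_j(K)$ for $i\ne j$. All three spaces have dimension $\delta(n,m)$, so the $\xi_i(K)$ are all equal to one subspace $F$.

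Append the row $(y_1,\dots,y_p,0,\dots,0)$ to $Z_{m,n}$. It maps $K$ onto $YF$, which has dimension at least $\delta(n,m)$ by Claim 1. Specializing indeterminates cannot increase rank, so a generic new row decreases the kernel at least as much. Thus $\kappa(n,m+1)\le\kappa(n,m)-\delta(n,m)$, proving Claim 2.

For every $n\ge1$ we have $\kappa(n,m+1)\le\kappa(n-1,m)+\dim V$. Put $\sigma(m)=\sum_{n=1}^m\kappa(n,m)$ and $c_0=q(\dim V+1)\dim V$. Claim 2 gives $\sigma(m+1)\le\sigma(m)+c_0$, whence $\sigma(m)\le c_0m$.

If $\kappa(n,m)>0$ for some $n\le m$, then monotonicity of $\delta$ gives $\kappa(n+j,m)\ge j+1$ for all $j\ge0$. In this case $\sigma(m)\ge(m-n)^2/2$. So (1.1) holds with $c=\sqrt{2c_0}$. $\square$

Now let $Y$ be any pencil of $R$-linear maps between modules $V\ne0$ and $V'$ of finite length. Its *expansion* is the minimum $\lambda$ of $\ell(YF)/\ell(F)$ over the nonzero submodules $F\subset V$.

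The function $f(F)=\ell(YF)-\lambda\ell(F)$ is nonnegative and satisfies
$$f(F_1+F_2)+f(F_1\cap F_2)\le f(F_1)+f(F_2).$$
Hence there is a largest submodule $F$ with $f(F)=0$. It is nonzero, and we call it the *extremal submodule*.

**Lemma 1.2.** *Let $\lambda$ be the expansion and $F$ the extremal submodule. Let $W$ be a vector space. Suppose that $W\otimes V$ and $W\otimes V'$ are modules over an algebra $T$, that the maps $\mathrm{id}\otimes y$ for $y\in Y$ are $T$-linear, and that $W\otimes F$ and $W\otimes YF$ are submodules. If $G\subset W\otimes V$ is a $T$-submodule of finite length with $\ell_T(YG)\le\lambda\,\ell_T(G)$, then $G\subset W\otimes F$.*

*Proof.* Put $G_0=G\cap(W\otimes F)$, and let $G_1$ be the image of $G$ in $W\otimes(V/F)$. Using the induced pencil $V/F\to V'/YF$, we have
$$\ell_T(YG)\ge\ell_T(YG_0)+\ell_T(YG_1).$$

A matrix over $Y$ which is injective on $V^n$ remains injective after tensoring with $W$. It therefore embeds $G_0^n$ in $(YG_0)^m$. By Lemma 1.1 we get $\ell_T(YG_0)\ge\lambda\ell_T(G_0)$; for $\lambda=0$ this is trivial.

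Suppose that $G_1\ne0$. By maximality of $F$, the induced pencil on $V/F$ has expansion greater than $\lambda$. The same argument then gives $\ell_T(YG_1)>\lambda\ell_T(G_1)$. Adding the two inequalities contradicts the hypothesis. $\square$

## 2. Multiplication by subcomodules

In sections 2 and 3 the antipode of $H$ is assumed to be bijective.

Let $\mathfrak N$ be the intersection of the kernels of all homomorphisms from $H$ to simple Artinian algebras. We will use the following condition:

(N) $\ \mathfrak NL\ne L$ *for each nonzero finitely generated left ideal $L$ of $H$.*

**Lemma 2.1.** *Condition* (N) *holds if $H$ is Noetherian, or PI, or a subalgebra of a product of right Artinian algebras. In particular, it holds if $H$ is residually finite dimensional.*

*Proof.* In the first two cases each prime factor of $H$ embeds in a simple Artinian algebra, by the theorems of Goldie and Posner. So $\mathfrak N$ is nil, and Nakayama's lemma applies.

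A homomorphism to a right Artinian algebra maps $\mathfrak N$ into the nilpotent Jacobson radical. In the third case we therefore have $\bigcap_i\mathfrak N^i=0$, which implies (N). $\square$

Let $r\ge1$. Call a finite dimensional subcomodule $Y\subset H^r=k^r\otimes H$ *full* if $\varepsilon(Y)=k^r$. Left multiplication makes $Y$ a pencil from $H$ to $H^r$. We have $YH=H^r$, since $\sum y_{(0)}S(y_{(1)})=\varepsilon(y)$ for $y\in Y$.

For a right $H$-module $W$ define
$$\tau:W\otimes H\to W\otimes H,\qquad \tau(w\otimes x)=\sum wx_{(2)}\otimes x_{(1)}.$$
This map is bijective, with inverse $w\otimes x\mapsto\sum wS^{-1}(x_{(2)})\otimes x_{(1)}$. Apply it coordinatewise on $W\otimes H^r$. For $y\in Y$ we have
$$(\mathrm{id}\otimes y)\,\tau(w\otimes x)=\sum\tau\bigl(wS^{-1}(y_{(1)})\otimes y_{(0)}x\bigr),\tag{2.1}$$
because the right hand side equals $\sum wS^{-1}(y_{(2)})y_{(1)}x_{(2)}\otimes y_{(0)}x_{(1)}$. Consequently, for every subspace $F\subset H$,
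$$Y\tau(W\otimes F)\subset\tau(W\otimes YF).\tag{2.2}$$

**Proposition 2.2.** *Suppose that $H$ satisfies* (N), *and let $Y\subset H^r$ be full. Then $\dim YF\ge r\dim F$ for every finite dimensional subspace $F\subset H$.*

*Proof.* Every finite dimensional subspace lies in a nonzero finite dimensional right coideal $E$. Consider the pencil $Y$ from $E$ to $YE$, with $R=k$. Let $\lambda$ be its expansion and $F$ its extremal subspace. We have to show that $\lambda\ge r$.

**Claim 1.** $\Delta(F)\subset F\otimes H+H\otimes\mathfrak N$.

Take a homomorphism from $H$ to a simple Artinian algebra, and let $W$ be the simple right module of that algebra. Then $W$ is finite dimensional over a division algebra $D$ commuting with $H$. The annihilator $I$ of $W$ in $H$ is the kernel of the homomorphism.

The space $G=\tau(W\otimes F)$ is a $D$-subspace of $W\otimes E$. By (2.2),
$$\dim_DYG\le\dim_DW\cdot\dim YF=\lambda\dim_DG.$$
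Lemma 1.2 gives $G\subset W\otimes F$. This means that $\Delta(F)\subset F\otimes H+H\otimes I$. Intersecting over all such $I$ proves the claim.

**Claim 2.** *There is a nonzero homomorphism of left $H$-modules $\varphi:HF\to k$, where $H$ acts on $k$ through $\varepsilon$.*

Let $J$ be the intersection of the kernels of the algebra homomorphisms $H\to(H/\mathfrak N)^{\otimes n}$, $n\ge1$, given by iterated comultiplication. Then $J\subset\mathfrak N\subset\operatorname{Ker}\varepsilon$, and coassociativity shows that $J$ is a biideal. Since $S$ is an antiautomorphism, $S(\mathfrak N)=\mathfrak N$, and hence $S(J)=J$. Thus $H'=H/J$ is a Hopf algebra with bijective antipode.

By Claim 1 the map $H\to H\otimes H/\mathfrak N$ sends $F$ into $F\otimes H/\mathfrak N$. Iterating this map, we find that $F$ is an $H'$-subcomodule of $H$. So are $L=HF$ and $JL$.

The quotient $L/JL$ is nonzero by (N), and it is a right Hopf module over $H'^{\,\mathrm{op}}$. By the fundamental theorem on Hopf modules [10, 1.9.4] it is a free left $H'$-module. It therefore maps onto $k$, proving Claim 2.

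We have $\varphi(F)\ne0$, since $F$ generates $HF$. Apply $\varphi$ coordinatewise to $YF\subset(HF)^r$. As $\varphi(yx)=\varepsilon(y)\varphi(x)$, the image is $k^r$. The kernel contains $YF_0$, where $F_0=F\cap\operatorname{Ker}\varphi$ has codimension 1 in $F$. Hence
$$\lambda\dim F=\dim YF\ge r+\dim YF_0\ge r+\lambda(\dim F-1),$$
and $\lambda\ge r$. $\square$

In the next result the two tensor factors exchange roles: $W$ is finite dimensional, while the pencil acts on an Artinian ring.

**Proposition 2.3.** *Suppose that $H$ is residually finite dimensional and has a right Artinian classical right quotient ring $Q$. Let $Y\subset H^r$ be full. Then for each $\mu<r$ there is an $m\times n$ matrix over $Y$, with $n>\mu m$, which is injective on $H^n$.*

*Proof.* Regard $Y$ as a pencil of right $Q$-linear maps $Q\to Q^r$. Let $\lambda$ be its expansion and $F$ its extremal right ideal. By Lemma 1.1 it suffices to show that $\lambda=r$.

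Let $I$ be an ideal of finite codimension in $H$, and put $W=H/I$. Consider the algebra homomorphism
$$\gamma:H\to W\otimes H,\qquad \gamma(x)=\sum(x_{(2)}+I)\otimes x_{(1)}.$$
The map $H\otimes W\to W\otimes H$, $x\otimes w\mapsto\gamma(x)(w\otimes1)$, is bijective, with inverse $w\otimes x\mapsto\sum x_{(1)}\otimes S(x_{(2)})w$. So $W\otimes H$ is a free left $H$-module via $\gamma$.

If $c\in H$ is regular, it follows that $\gamma(c)$ has zero right annihilator in $W\otimes H$. Clearing right denominators gives the same in $W\otimes Q$. That ring is right Artinian, so $\gamma(c)$ is invertible in it. Thus $\gamma$ extends to $Q$.

Give $W\otimes Q$ and $W\otimes Q^r$ the right $Q$-module structures defined by $\gamma$. The maps $\mathrm{id}\otimes y$ are linear for these structures, and $W\otimes F$ and $W\otimes YF$ are submodules.

The formula $\tau(w\otimes x)=(w\otimes1)\gamma(x)$ extends $\tau$ to a $Q$-linear map from the free module $Q^{\dim W}$ to $W\otimes Q$. Clearing denominators shows that the extension is injective and still satisfies (2.1). Hence $G=\tau(W\otimes F)$ is isomorphic to $F^{\dim W}$, and
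$$\ell(YG)\le\dim W\cdot\ell(YF)=\lambda\,\ell(G).$$
Lemma 1.2 gives $G\subset W\otimes F$. Therefore
$$\Delta(F\cap H)\subset(F\cap H)\otimes H+H\otimes I.$$

The ideals $I$ have zero intersection, so $F\cap H$ is a right coideal. It is also a nonzero right ideal of $H$, and hence equals $H$. Thus $F=Q$, and $\lambda=\ell(YQ)/\ell(Q)=r$. $\square$

## 3. Relative Hopf modules

Fix a right coideal subalgebra $A$ of $H$, and put $A^+=A\cap\operatorname{Ker}\varepsilon$. Let $\mathcal M_A^H$ be the category of right $A$-modules $M$ with an $H$-comodule structure such that the action $M\otimes A\to M$ is a comodule map.

If $U$ is a comodule and $M\in\mathcal M_A^H$, then $U\otimes M$ belongs to $\mathcal M_A^H$, with the tensor product coaction and with $A$ acting on $M$. Put
$$\overline M=M/MA^+=M\otimes_Ak.$$
We identify $\overline{U\otimes A}$ with $U$ by means of $\varepsilon$.

**Lemma 3.1.** *Suppose that the functor $M\mapsto\overline M$ is exact on $\mathcal M_A^H$. Then $H$ is left $A$-flat. If $A$ is a Hopf subalgebra, then $S(A)=A$ and $H$ is left and right faithfully $A$-flat.*

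*Proof.* For a right $A$-module $V$, make $V\otimes H$ an object of $\mathcal M_A^H$ by the coaction $\mathrm{id}\otimes\Delta$ and the action
$$(v\otimes h)a=\sum va_{(1)}\otimes ha_{(2)}.$$
The rule $v\otimes h\mapsto v\otimes S(h)$ induces a natural map $\overline{V\otimes H}\to V\otimes_AH$. Modulo $(V\otimes H)A^+$ we have
$$va\otimes h=\sum\bigl(v\otimes hS^{-1}(a_{(2)})\bigr)a_{(1)}\equiv v\otimes hS^{-1}(a).$$
So $v\otimes h\mapsto v\otimes S^{-1}(h)$ defines an inverse. It follows that $V\mapsto V\otimes_AH$ is exact.

Let $A$ be a Hopf subalgebra. We show that $\overline M\ne0$ for each nonzero $M\in\mathcal M_A^H$. Choose a nonzero finite dimensional subcomodule $U\subset M$, with basis $(u_i)$ and coaction $u_i\mapsto\sum_ju_j\otimes c_{ji}$. Give $U^*$ the coaction $u^i\mapsto\sum_ju^j\otimes S^{-1}(c_{ij})$, where $(u^i)$ is the dual basis. The element $\sum u^i\otimes u_i$ is coinvariant. Hence
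$$A\to U^*\otimes M,\qquad a\mapsto\sum u^i\otimes u_ia,$$
is a nonzero morphism in $\mathcal M_A^H$. Its kernel is a proper right ideal and a right coideal of the Hopf algebra $A$, so it is zero. By exactness, $k$ embeds in $U^*\otimes\overline M$, and $\overline M\neq0$. Taking $M=V\otimes H$ proves left faithful flatness.

The Hopf subalgebra $B=S^{-1}(A)$ contains $A$. For $b\in B$ we have
$$b-\varepsilon(b)=\sum b_{(1)}\bigl(\varepsilon(b_{(2)})-S(b_{(2)})\bigr)\in BA^+.$$
Thus $\overline{B/A}=0$, and so $B=A$. The antiautomorphism $S$ therefore maps $A$ onto itself, which gives right faithful flatness as well. $\square$

**Lemma 3.2.** *Suppose that*
$$\dim U'\le\dim\varepsilon(\operatorname{Ker}X)+\dim\varepsilon(\operatorname{Im}X)\tag{3.1}$$
*for every morphism $X:U'\otimes A\to U\otimes A$ in $\mathcal M_A^H$ with finite dimensional comodules $U,U'$. Then $M\mapsto\overline M$ is exact on $\mathcal M_A^H$.*

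*Proof.* The induced map $\overline X:U'\to U$ has image $\varepsilon(\operatorname{Im}X)$, and its kernel contains $\varepsilon(\operatorname{Ker}X)$. By (3.1),
$$\operatorname{Tor}_1^A(\operatorname{Coker}X,k)\cong\operatorname{Ker}\overline X\,/\,\varepsilon(\operatorname{Ker}X)=0.$$

Each object of $\mathcal M_A^H$ is a directed union of subobjects $UA$, where $U$ is a finite dimensional subcomodule. Applying this also to the kernel of $U\otimes A\to UA$, we see that $UA$ is a direct limit of cokernels of morphisms $X$ as above. Since Tor commutes with direct limits, $\operatorname{Tor}_1^A(M,k)=0$ for all $M\in\mathcal M_A^H$. $\square$

**Lemma 3.3.** *Let $U$ be a finite dimensional comodule and $L$ a subobject of $U\otimes A$. Put $s=\dim\varepsilon(L)$.*

(i) *If $H$ satisfies* (N), *then $\dim\bigl(L\cap(U\otimes F)\bigr)\le s\dim F$ for each finite dimensional subspace $F\subset A$.*

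(ii) *If $H$ is as in Proposition 2.3 and $\eta>0$, then there are integers $m\ge1$ and $p\le(s+\eta)m$ and a right $A$-linear map $(U\otimes A)^m\to A^p$ which is injective on $L^m$.*

*Proof.* Put $r=\dim U-s$. Both assertions are trivial if $r=0$, so let $r\ge1$. Identify $U/\varepsilon(L)$ with $k^r$, and define a right $H$-linear map
$$\pi:U\otimes H\to H^r,\qquad\pi(u\otimes h)=\sum\bigl(u_{(0)}+\varepsilon(L)\bigr)\otimes u_{(1)}h.$$
The coaction of $U\otimes A$ followed by $\varepsilon\otimes\mathrm{id}$ sends $u\otimes a$ to $\sum u_{(0)}\otimes u_{(1)}a$. It maps $L$ into $\varepsilon(L)\otimes H$, so $\pi(L)=0$. Moreover, $Y=\pi(U\otimes1)$ is a full subcomodule of $H^r$.

(i) By Proposition 2.2, the space $\pi(U\otimes F)=YF$ has dimension at least $r\dim F$. So the kernel of $\pi$ on $U\otimes F$ has dimension at most $s\dim F$.

(ii) By Proposition 2.3 there is an $m\times n$ matrix $Z$ over $Y$, injective on $H^n$, with $n>(r-\eta)m$. Lifting its entries to $U$, write $Z=\pi^{\oplus m}\circ(\beta\otimes\mathrm{id})$ for a linear map $\beta:k^n\to U^m$. Then $\beta$ is injective, and $(\operatorname{Im}\beta\otimes A)\cap L^m=0$. The projection
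$$U^m\otimes A\to(U^m/\operatorname{Im}\beta)\otimes A$$
is the required map, with $p=m\dim U-n$. $\square$

## 4. Final results

The first three theorems correspond to the three cases of the main result. Two of them do not require $H$ to be Noetherian.

**Theorem 4.1.** *Let $H$ be a Hopf algebra with bijective antipode satisfying* (N), *and let $A$ be a right coideal subalgebra. If $A$ is left amenable, then $H$ is left $A$-flat. If $A$ is moreover a Hopf subalgebra, then $S(A)=A$ and $H$ is left and right faithfully $A$-flat.*

*Conversely, if $H$ is left amenable and left $A$-flat, then $A$ is left amenable.*

*Proof.* Let $X$ be as in Lemma 3.2. Put $s=\dim\varepsilon(\operatorname{Ker}X)$ and $s'=\dim\varepsilon(\operatorname{Im}X)$. Choose a finite dimensional subspace $C\subset A$ with $X(U'\otimes1)\subset U\otimes C$.

For any finite dimensional $F\subset A$, the map $X$ sends $U'\otimes F$ into $\operatorname{Im}X\cap(U\otimes CF)$. Applying Lemma 3.3(i) to the kernel and to the image gives
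$$\dim U'\cdot\dim F\le s\dim F+s'\dim CF.$$
Amenability yields $\dim U'\le s+s'$. Lemmas 3.2 and 3.1 now prove the direct assertions.

For the converse, let $C\subset A$ be finite dimensional and $\eta>0$. Choose $0\neq F\subset H$ with $\dim CF\le(1+\eta)\dim F$. By Lazard's theorem, $H$ is a direct limit of finitely generated free left $A$-modules. Going far enough in the direct system, we can lift $F$ to a subspace $F'$ of some $A^n$ with $\dim F'=\dim F$ and $\dim CF'=\dim CF$.

Let $F_i$ be the image of $F'\cap A^i$ in $A^i/A^{i-1}\cong A$. Then $\sum\dim F_i=\dim F'$ and $\sum\dim CF_i\le\dim CF'$. So some nonzero $F_i$ satisfies $\dim CF_i\le(1+\eta)\dim F_i$. $\square$

**Theorem 4.2.** *Let $H$ be a residually finite dimensional Hopf algebra with a right Artinian classical right quotient ring. For a right coideal subalgebra $A$ the following are equivalent:*

(i) *$H$ is left $A$-flat;*

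(ii) *$A$ has finite right uniform dimension;*

(iii) *there is no injective homomorphism of right $A$-modules $A^{n+1}\to A^n$ for any $n$.*

*If they hold and $A$ is a Hopf subalgebra, then $S(A)=A$ and $H$ is left and right faithfully $A$-flat.*

*Proof.* The antipode is bijective by (B).

Assume (i). A direct sum of nonzero right ideals $I_j$ of $A$ gives a direct sum of the nonzero right ideals $I_jH$ of $H$. Since $H$ has finite right uniform dimension, (ii) follows. Comparing uniform dimensions shows that (ii) implies (iii).

Assume (iii). Let $X,s,s'$ be as in the preceding proof, and let $\eta>0$. Lemma 3.3(ii) provides $A$-linear maps
$$\theta:(U'\otimes A)^m\to A^p,\qquad\theta':(U\otimes A)^m\to A^{p'},$$
injective on $(\operatorname{Ker}X)^m$ and $(\operatorname{Im}X)^m$ respectively, with $p\le(s+\eta)m$ and $p'\le(s'+\eta)m$. Here we have arranged a common value of $m$ by taking direct sums.

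The map $x\mapsto(\theta x,\,\theta'X^{\oplus m}x)$ embeds $A^{m\dim U'}$ in $A^{p+p'}$. By (iii), $\dim U'\le s+s'+2\eta$. Since $\eta$ is arbitrary, (3.1) holds. Lemmas 3.2 and 3.1 give (i) and the last assertion. $\square$

The next theorem may be compared with [18, Th. 0.2], where $H$ is arbitrary but $A$ is a Noetherian Hopf subalgebra of finite global dimension.

**Theorem 4.3.** *Let $H$ be a Noetherian Hopf algebra and $A$ a right coideal subalgebra which is semiprime left and right Goldie. Then $H$ is left $A$-flat. If $A$ is a Hopf subalgebra, then $S(A)=A$ and $H$ is left and right faithfully $A$-flat.*

*Proof.* The antipode is bijective by (A). Let $Q(A)$ be the semisimple classical quotient ring of $A$. Call a left $A$-module *torsionfree* if all regular elements of $A$ act injectively on it. For a left $A$-module $V$, let $A$ act on $V\otimes H$ through $\Delta$.

**Claim 1.** *If $V$ is torsionfree, then so is $V\otimes H$.*

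The module $A\otimes H$ is free, by the bijection $a\otimes h\mapsto\sum a_{(1)}\otimes a_{(2)}h$. Clearing right denominators shows that $Q(A)\otimes H$ is torsionfree. By the left Ore condition, $V$ embeds in a left $Q(A)$-module. Since $Q(A)$ is semisimple, $V$ embeds in a free one. The claim follows.

**Claim 2.** *The left $A$-module $H$ is torsionfree.*

Let $T$ be its torsion submodule. It is a right ideal of $H$, and $1\notin T$. The map $H\to(H/T)\otimes H$ induced by $\Delta$ is $A$-linear, and its target is torsionfree by Claim 1. So it vanishes on $T$. This says that $T$ is a right coideal, whence $T=0$.

Thus each regular element of $A$ has zero right annihilator in $H$. It is therefore regular modulo the prime radical $N$ of $H$ [9, 4.1.3]. The classical quotient ring $W$ of $H/N$ is then a nonzero left $H$-module on which the action of $A$ extends to $Q(A)$. Since $Q(A)$ is semisimple and left $A$-flat, $W$ is left $A$-flat.

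For $M\in\mathcal M_A^H$ there is a natural isomorphism
$$M\otimes_AW\cong\overline M\otimes W,\qquad x\otimes w\mapsto\sum\overline{x_{(0)}}\otimes x_{(1)}w,$$
with inverse $\overline x\otimes w\mapsto\sum x_{(0)}\otimes S(x_{(1)})w$. Hence $M\mapsto\overline M$ is exact, and Lemma 3.1 applies. $\square$

**Theorem 4.4.** *Let $A$ be a right coideal subalgebra of a Noetherian Hopf algebra $H$. Suppose that one of the following holds:*

(a) *$A$ is left amenable;*

(b) *$A$ is a semiprime left and right Goldie ring;*

(c) *$H$ is residually finite dimensional and $A$ has finite right uniform dimension.*

*Then $H$ is left $A$-flat. If $A$ is a Hopf subalgebra, then $A$ is Noetherian and $H$ is left and right faithfully $A$-flat.*

*Proof.* In case (a) use (A), Lemma 2.1 and Theorem 4.1. Case (b) is Theorem 4.3. In case (c) use (C) and Theorem 4.2.

Faithful flatness gives $IH\cap A=I$ for each right ideal $I$ of $A$, and similarly on the left. So a Hopf subalgebra $A$ inherits the ascending chain conditions from $H$. $\square$

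**Corollary 4.5.** *A Noetherian Hopf algebra of subexponential growth, in particular one of finite Gelfand–Kirillov dimension, is left and right flat over every right coideal subalgebra. It is faithfully flat over every Hopf subalgebra, and all its Hopf subalgebras are Noetherian.*

*Proof.* Every subalgebra is left and right amenable. Apply Theorem 4.4(a) to $H$ and to $H^{\mathrm{op}}$. $\square$

**Corollary 4.6.** *Every PI Hopf algebra has bijective antipode, is left and right flat over every right coideal subalgebra, and is faithfully flat over every Hopf subalgebra.*

*Proof.* A PI algebra is weakly finite, so $S$ is injective by (B). The direct limit $\widehat H$ of
$$H\xrightarrow{S^2}H\xrightarrow{S^2}\cdots$$
is a Hopf algebra with bijective antipode [12, Prop. 2.7]. It contains $H$ as a Hopf subalgebra and satisfies the same polynomial identities.

By Lemma 2.1, $\widehat H$ satisfies (N), and all its subalgebras are left and right amenable. Theorem 4.1 applied to $H\subset\widehat H$ gives $S(H)=H$. Now apply the same theorem to $H$ and to $H^{\mathrm{op}}$. $\square$

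**Example 4.7.** The growth condition in Corollary 4.5 cannot be omitted for coideal subalgebras, even if $H$ is residually finite dimensional. We use a polycyclic group containing a free submonoid. Such groups go back to Rosenblatt [11], and the one below also appears in [7, Example 4.1].

Let $\vartheta=(3+\sqrt5)/2$, a unit of $\mathbb Z[\vartheta]\cong\mathbb Z^2$. Let $\Gamma$ be the group of maps $z\mapsto\vartheta^nz+b$ of the real line, with $n\in\mathbb Z$ and $b\in\mathbb Z[\vartheta]$. It is polycyclic, and hence residually finite. So $H=k\Gamma$ is Noetherian and residually finite dimensional.

Since $\vartheta>2$, the elements
$$x:z\mapsto\vartheta^{-1}z,\qquad y:z\mapsto\vartheta^{-1}z+1-\vartheta^{-1}$$
map $[0,1]$ onto disjoint proper subintervals. They therefore generate a free monoid, whose span $A=k\langle x,y\rangle$ is a right coideal subalgebra of $H$. The sum $xA+yA$ is direct, while $xH=yH=H$. Thus $H$ is not left $A$-flat.

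## References

1. P. Ara, K. Li, F. Lledó and J. Wu, *Amenability of coarse spaces and K-algebras*, arXiv:1607.00328.
2. L. Bartholdi, *On extensive amenability of algebras*, arXiv:2610.00364; see also *Amenability of {Lie, Group and Hopf} algebras*, arXiv:2609.10373.
3. A. Berele, *Homogeneous polynomial identities*, Israel J. Math. **42** (1982), 258–272.
4. H. Derksen and V. Makam, *Polynomial degree bounds for matrix semi-invariants*, Adv. Math. **310** (2017), 44–63.
5. G. Elek, *The amenability of affine algebras*, J. Algebra **264** (2003), 469–478.
6. M. Fortin and C. Reutenauer, *Commutative/noncommutative rank of linear matrices and subspaces of matrices of low rank*, Sém. Lothar. Combin. **52** (2004), Art. B52f.
7. H. Huang, X. Tang, X. Wang and J. J. Zhang, *When are noetherian Hopf algebras affine?*, arXiv:2611.41147.
8. A. Masuoka and D. Wigner, *Faithful flatness of Hopf algebras*, J. Algebra **170** (1994), 156–164.
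9. J. C. McConnell and J. C. Robson, *Noncommutative Noetherian Rings*, revised edition, Amer. Math. Soc., 2001.
10. S. Montgomery, *Hopf Algebras and their Actions on Rings*, Amer. Math. Soc., 1993.
11. J. M. Rosenblatt, *Invariant measures and growth conditions*, Trans. Amer. Math. Soc. **193** (1974), 33–53.
12. P. Schauenburg, *Faithful flatness over Hopf subalgebras: counterexamples*, in "Interactions between ring theory and representations of algebras", Marcel Dekker, 2000, pp. 331–344.
13. A. Sciandra, *A noetherian Hopf algebra has bijective antipode*, arXiv:2610.15473.
14. S. Skryabin, *New results on the bijectivity of antipode of a Hopf algebra*, J. Algebra **306** (2006), 622–633.
15. S. Skryabin, *Projectivity and freeness over comodule algebras*, Trans. Amer. Math. Soc. **359** (2007), 2597–2623.
16. S. Skryabin, *Flatness of Noetherian Hopf algebras over coideal subalgebras*, arXiv:2001.02848 (numbering as in the version of January 2020).
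17. S. Skryabin, *Flatness over PI coideal subalgebras*, arXiv:2006.07878.
18. S. Skryabin, *Failure of flatness over finite-dimensional Hopf subalgebras*, arXiv:2506.16292.
19. S. Skryabin, *Hopf algebraic homogeneous spaces interpreted rationally: the Abe-Kanno theorem*, arXiv:2607.01195.
20. M. Takeuchi, *A correspondence between Hopf ideals and sub-Hopf algebras*, Manuscripta Math. **7** (1972), 251–270.
21. W. Zhao and J. Zhou, *GK-homogeneity and minimal prime factors of noetherian Hopf algebras*, arXiv:2612.02956.
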